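\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\sC}{{\mathsf C}}
\newcommand{\sL}{{\mathsf L}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\la}{\langle}
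\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vertiii}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
    \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\begin{document}

\title{Sharp rates and Gaussian fluctuations in the averaging principle
for slow-fast systems of rough differential equations
\footnote{2020 \textit{Mathematics Subject Classification}.
Primary 60L90; Secondary 70K65, 70K70, 60F17.}
\footnote{\textit{Key words and phrases}.
Slow-fast system, averaging principle, convergence rate,
central limit theorem, rough path theory.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine the order of the error in the strong averaging principle
for slow-fast systems in which the slow component is driven by an
$\alpha$-H\"older rough path and the fast component by a Brownian motion.
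Every $\alpha\in(0,1/2)$ is allowed, and the slow drift may be unbounded.
For coefficients of class $C^\kappa$, $1\le\kappa\le2$, where $\kappa=1$
means Lipschitz, the error is $O(\ve^{\min\{1/2,\,\kappa\alpha\}})$ and
this exponent is optimal. The loss for small $\alpha$ is a pure bias.
Around its mean the slow component is always within $O(\sqrt\ve)$, and for
$\kappa>1$ it satisfies a functional central limit theorem.
For smooth coefficients and fractional Brownian noise, the classical rate
and the central limit theorem around the averaged solution hold
for Hurst parameter $H>1/4$. The threshold $1/4$ is sharp.
\end{abstract}

\section{Introduction}

We are concerned with the error in the averaging principle for the system
\begin{equation}\label{def.SF}
\left\{
\begin{array}{lll}
X^\ve_t &=& x_0+\int_0^t f(X^\ve_s,Y^\ve_s)ds+\int_0^t\sigma(X^\ve_s)dB_s,\\[2pt]
Y^\ve_t &=& y_0+\ve^{-1}\int_0^t g(X^\ve_s,Y^\ve_s)ds
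+\ve^{-1/2}\int_0^t h(X^\ve_s,Y^\ve_s)dw_s .
\end{array}
\right.
\end{equation}
Here $0<\ve\le1$, $w$ is a Brownian motion (BM) and $B$ is a noise
independent of $w$. Suppose that the second equation, with the slow
variable frozen at $x$, has a unique invariant law $\mu^x$.
One then expects $X^\ve$ to be close to the solution $\bar X$ of the first
equation with $f$ replaced by $\bar f(x)=\int f(x,y)\mu^x(dy)$.
For Brownian $B$ this goes back to Khas'minski\u{\i} \cite{khas}.
In that case the error is of order $\sqrt\ve$ and asymptotically Gaussian
for regular coefficients; see \cite{rsx,rx} and the references there.

When $B$ is a fractional BM (fBM) with Hurst parameter $H>1/2$,
averaging was proved by Hairer and Li \cite{hl}.
In this range, the rate $\sqrt\ve$ was recently obtained by He, Mao, Sun and Xie
\cite{hmsx}, and a central limit theorem (CLT) by Yang and Xu \cite{yx}.

For $H<1/2$ the first equation is a rough differential equation (RDE).
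Pei, Inahama and Xu \cite{pix} treated $1/3<H\le1/2$.
Inahama \cite{ina} proved $L^p$-convergence in H\"older norm for bounded
$f$ and a general random rough path (RP) of regularity $\alpha>1/3$.
In \cite{ina3} he reached $\alpha>1/4$ under stronger conditions on $g$.
Li, Li, Pei and Xu \cite{llpx} allow a drift of linear growth and an
additional Brownian term, for $\alpha>1/3$ and a linear rough coefficient.
These four works rely on Khas'minski\u{\i}'s time discretization, and their
main theorems give no rate.
The introduction of \cite{ina3} also mentions a result on convergence rates
for RPs of level two. We have not seen that work, and claim no priority for
the existence of some rate at level two.

In this paper we extend the theorem of \cite{ina} to every $\alpha>0$,
find the optimal rate, and identify the fluctuations.
The error has two sources. One is the usual fluctuation, of size $\sqrt\ve$.
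The other is that $Y^\ve$ follows $X^\ve$ with a delay of order $\ve$,
during which $X^\ve$ moves by $\ve^\alpha$. This creates a bias.
The part of the bias that is linear in the displacement nearly cancels when
it is integrated in time. For $C^\kappa$ coefficients, what remains is of size
$\ve^{\kappa\alpha}$. For smooth coefficients the two effects therefore
balance at $\alpha=1/4$.

We use no Poisson equation and no joint lift of $B$ and $w$.
We center $f(X^\ve_t,Y^\ve_t)$ by a functional of the whole past of $X^\ve$,
and transfer the resulting estimates to the RDE by a variation of constants formula.
Several ingredients are borrowed.
The centering is an average over an evolution system of measures, as in
non-autonomous averaging \cite{swx}.
The martingale decomposition is in the tradition of Gordin \cite{gor} and of
stochastic sewing \cite{le,hl}.
Predicting a process by its conditional expectation is a device from
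regularization by noise \cite{ger}.
The constants are controlled by the partitions of Cass, Litterer and Lyons \cite{cll}.

The paper is arranged as follows.
Section 2 contains the assumptions and the main results.
Section 3, which is deterministic, treats RDEs with a given drift.
In Section 4 we define and solve the slow-fast system.
The main results are proved in Section 5, and Section 6 shows that they are sharp.
The appendices contain the estimates for the fast equation.

We end this introduction with some notation.
The horizon $T>0$ and the deterministic starting point $(x_0,y_0)$ are fixed.
The constants $C,c>0$ may change from line to line.
They may depend on $T,x_0,y_0$, the coefficients and the exponents
under consideration, but never on $\ve$ or $B$.
\begin{itemize}
\item For a path $\varphi$ on $[0,T]$ we write $\varphi_{s,t}=\varphi_t-\varphi_s$.
Its sup-norm, $\beta$-H\"older seminorm and $L^p(0,T)$-norm are
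$\|\varphi\|_\infty$, $\|\varphi\|_\beta$ and $|\varphi|_p$.
The H\"older space is $\cC^\beta$. We set $\varphi_t=\varphi_0$ for $t<0$.
\item $\|\cdot\|_{L^p}$ is the norm of $L^p(\PP)$, and $\E_s=\E[\,\cdot\,|\cF_s]$.
Diffusion matrices carry the Hilbert--Schmidt norm, and other linear maps the operator norm.
\item Throughout, $0<\alpha<1/2$ and $N=\lfloor1/\alpha\rfloor$.
We denote by $\Omega_\alpha(\R^d)$ the set of $\alpha$-H\"older RPs
$B=(B^1,\dots,B^N)$ over $\R^d$. They are required to be weakly geometric if
$N\ge3$, but not if $N=2$.
We put $\vertiii{B}_\alpha=\sum_k\|B^k\|_{k\alpha}^{1/k}$.
\item A control is a continuous superadditive function of $s\le t$ which
vanishes on the diagonal. The control of $B$ is
\[
\varpi(s,t)=\sum_{k=1}^N\ \sup_{s=t_0<\dots<t_l=t}\ \sum_i
|B^k_{t_{i-1},t_i}|^{1/(k\alpha)}\le\vertiii{B}_\alpha^{1/\alpha}(t-s).
\]
Let $\cN=\cN(B)$ be the least number of intervals with $\varpi\le1$ into which
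$[0,T]$ can be divided. Thus $1\le\cN\le1+T\vertiii{B}_\alpha^{1/\alpha}$.
\end{itemize}

\section{Assumptions and main results}

The process $(X^\ve,Y^\ve)$ takes values in $\R^m\times\R^n$, and $w$ is an
$e$-dimensional $\{\cF_t\}$-BM for a filtration satisfying the usual condition.
The first equation of \eqref{def.SF} is an RDE and the second is an It\^o
equation; see Definition \ref{def.sol}.
We assume the following, for some $r\ge0$ and $q\ge\max\{2,2r\}$.
The inequalities are required for all values of the variables.

\medskip\noindent
{\bf (H1)} $\sigma$ is of $C_b^{N+1}$.

\medskip\noindent
{\bf (H2)} $f$ and $h$ are globally Lipschitz, and $g$ is locally Lipschitz.

\medskip\noindent
{\bf (H3)} For some $\eta_1\ge0$,
\[
|g(x,y)-g(x',y)|\le C|x-x'|(1+|x|^{\eta_1}+|x'|^{\eta_1}+|y|^r).
\]

\noindent
${\bf (H4)}_q$ For some $\gamma_1>0$ and $\eta_2\ge0$,
\[
2\la y,g(x,y)\ra+(q-1)|h(x,y)|^2\le-\gamma_1|y|^2+C(1+|x|^{\eta_2}).
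\]

\noindent
{\bf (H5)} For some $\gamma_2>0$,
\[
2\la y-y',g(x,y)-g(x,y')\ra+|h(x,y)-h(x,y')|^2\le-\gamma_2|y-y'|^2 .
\]

\noindent
We write ${\bf (H4)}_\infty$ if ${\bf (H4)}_q$ holds for every $q$ with the same
$\eta_2$. The constants $\gamma_1$ and $C$ may depend on $q$.

\medskip\noindent
{\bf (H6)} Either (a) $|f(x,y)|\le C(1+|x|)$, or
(b) ${\bf (H4)}_\infty$ holds with $\eta_2\le2$.

\medskip
Conditions {\bf (H1)}--{\bf (H6)} are in force throughout the paper.
Additional smoothness is measured by a parameter $\kappa\in[1,2]$.

\medskip\noindent
${\bf (H7)}_\kappa$ If $\kappa=1$, nothing is required.
If $\kappa>1$, then ${\bf (H4)}_\infty$ holds, and each
$\varphi\in\{f,g,h\}$ is of $C^1$ with
\[
|\nabla\varphi(z)-\nabla\varphi(z')|\le C(1+|z|+|z'|)^C|z-z'|^{\kappa-1}.
\]

The frozen SDE is
\[
dY^{x,y}_u=g(x,Y^{x,y}_u)du+h(x,Y^{x,y}_u)dw_u,\qquad Y_0^{x,y}=y .
\]
Its semigroup $P^x_u$ has a unique invariant probability measure $\mu^x$, and
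the second moment of $\mu^x$ is at most $C(1+|x|^{\eta_2})$; see
\cite[Proposition 3.8]{lrsx} or \cite[Appendix C]{ina}.
With $\bar f(x)=\int f(x,y)\mu^x(dy)$, the averaged RDE is
\begin{equation}\label{def.av}
\bar X_t=x_0+\int_0^t\bar f(\bar X_s)ds+\int_0^t\sigma(\bar X_s)dB_s .
\end{equation}
Both \eqref{def.SF} and \eqref{def.av} have unique global solutions (Section 4).

We first state the results for a fixed driver.
Put $\nu=\max\{1,\eta_1,r\eta_2/2\}$, and let $\sC(B)$ stand for any quantity of the form
\[
\sC(B)=C(1+\vertiii{B}_\alpha)^C\exp\bigl(C\,\cN(B)^\nu\bigr).
\]

\begin{theorem}\label{thm.main}
Let $B\in\Omega_\alpha(\R^d)$ be deterministic, and assume
{\bf (H1)}--{\bf (H6)} and ${\bf (H7)}_\kappa$ for some $\kappa\in[1,2]$.
Then, for all $p\in[1,\infty)$ and $\ve\in(0,1]$,
\begin{align}
\E\bigl[\|X^\ve-\E X^\ve\|_\alpha^p\bigr]^{1/p}&\le\sC(B)\,\ve^{1/2},
\label{main.1}\\
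\E\bigl[\|X^\ve-\bar X\|_\alpha^p\bigr]^{1/p}&\le\sC(B)\,\ve^{\min\{1/2,\,\kappa\alpha\}}.
\label{main.2}
\end{align}
Neither exponent can be improved, for any $\alpha$ and $\kappa$.
\end{theorem}

To describe the fluctuations, set $\tilde f_x=f(x,\cdot)-\bar f(x)$ and
\[
\mathcal R(x,u)=\int\tilde f_x\otimes P^x_u\tilde f_x\,d\mu^x,\qquad
Q(x)=\int_0^\infty\{\mathcal R(x,u)+\mathcal R(x,u)^\top\}du .
\]
The matrix $Q(x)$ is nonnegative and continuous in $x$, and $\bar f$ is of $C^1$
if $\kappa>1$ (Appendix B). Let $\bar J$ be the invertible solution of
$d\bar J=\nabla\sigma(\bar X)\bar J\,dB$, $\bar J_0=\Id$ (Lemma \ref{lem.voc}).
For an $m$-dimensional BM $\tilde w$, define a centered Gaussian process $U$ by
\begin{equation}\label{def.U}
U_t=\bar J_t\int_0^t\bar J_s^{-1}
\bigl\{\nabla\bar f(\bar X_s)U_s\,ds+Q(\bar X_s)^{1/2}d\tilde w_s\bigr\}.
\end{equation}
This is the mild form of
$dU=\nabla\bar f(\bar X)U dt+\nabla\sigma(\bar X)U dB+Q(\bar X)^{1/2}d\tilde w$.

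\begin{theorem}\label{thm.clt}
In the setting of Theorem \ref{thm.main}, let $\kappa>1$ and $0<\beta<\alpha$.
Then $\ve^{-1/2}(X^\ve-\E X^\ve)$ converges to $U$ in law in $\cC^\beta$ as
$\ve\searrow0$. If $\kappa\alpha>1/2$, so does $\ve^{-1/2}(X^\ve-\bar X)$.
The last assertion can fail whenever $\kappa\alpha\le1/2$.
\end{theorem}

For a random driver independent of $w$, both theorems hold conditionally on $B$.
We also obtain the following unconditional statements.

\begin{corollary}\label{cor.random}
Let $B$ be a random element of $\Omega_\alpha(\R^d)$ independent of $w$, and
assume {\bf (H1)}--{\bf (H6)} and ${\bf (H7)}_\kappa$.
\begin{enumerate}
\item[{\rm (1)}] If $\vertiii{B}_\alpha$ has moments of all orders, then
$\E[\|X^\ve-\bar X\|_\alpha^p]\to0$ for every $p$.
\item[{\rm (2)}] Let $\alpha\le H\le\min\{2\alpha,1/2\}$, and suppose that
$\|B^1_{s,t}\|_{L^p}\le C_p(t-s)^H$ for every $p$.
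Then $\ve^{-\min\{1/2,\,\kappa H\}}\|X^\ve-\bar X\|_\alpha$ is bounded in probability.
\item[{\rm (3)}] Let $B$ be fractional Brownian RP with $1/4<\alpha<H\le1/2$,
and let $\nu<1+2H$. Then, for every $p$,
\[
\E\bigl[\|X^\ve-\bar X\|_\alpha^p\bigr]^{1/p}\le C\ve^{\min\{1/2,\,\kappa H\}} .
\]
\end{enumerate}
\end{corollary}

In particular, for $\kappa=2$ the rate $\sqrt\ve$ and the CLT around $\bar X$
hold for fractional Brownian RP with any $H\in(1/4,1/2]$.

\begin{remark}
(1) The assumptions of \cite[Theorem 2.1]{ina} imply ours with $N=2$,
$\kappa=1$ and {\bf (H6)}(a). So that theorem is a special case of
Corollary \ref{cor.random}(1). Under the same assumptions, \eqref{main.2} gives
the conditional rate $\ve^\alpha$, which is optimal.
An unconditional polynomial rate is false under those assumptions (Example \ref{ex.norate}).
The assumptions of \cite[Theorem 2.1]{ina3} also imply ours, with $g$ the
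It\^o-corrected drift.

\noindent
(2) Condition {\bf (H6)} removes the boundedness of $f$, a question raised at the
end of \cite[Section 3]{ina}. Some restriction is necessary:
for $f=y$, $g=x^2-y$ and $\sigma=h=0$, the averaged equation $\dot x=x^2$ explodes.

\noindent
(3) As in \cite{ina}, $\sigma$ depends on the slow variable only.
Otherwise, for $H<1/2$, a different scaling and a different limit appear \cite{hl2}.
\end{remark}

\begin{example}
Let $m=n$, $f(x,y)=y$, $g(x,y)=x-y-y|y|^2$, let $h$ be constant, and let $\sigma$
satisfy {\bf (H1)}. All the assumptions hold with $\kappa=2$ and $\nu=1$,
although $f$ is unbounded and $g$ is superlinear.
\end{example}

\section{Rough differential equations with a given drift}

In this section $B\in\Omega_\alpha(\R^d)$ is fixed and nothing is random.

\subsection{Known facts}

Let $V=(V_1,\dots,V_d)$ be $C^N_b$ vector fields on a Euclidean space.
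For words $\bi$ in the letters $1,\dots,d$, define $V_\emptyset(z)=z$ and
$V_{i\bi}=(\nabla V_\bi)V_i$. Let $B^\bi$ be the corresponding coordinate of $B$,
with $B^\emptyset=1$, and put
$\cE^V_{s,t}(z)=\sum_{|\bi|\le N}V_\bi(z)B^\bi_{s,t}$.
We call a function of $(s,t)$ \emph{negligible} if, near the diagonal, it is
bounded by $\tilde\omega(s,t)^\gamma$ for some control $\tilde\omega$ and some $\gamma>1$.
Following Davie, we say that a continuous path $z$ solves $dz=b_tdt+V(z)dB$,
for $b\in L^1(0,T)$, if $z_t-\cE^V_{s,t}(z_s)-\int_s^tb_udu$ is negligible.
Solutions in the controlled path sense have this property.

\begin{proposition}\label{prop.davie}
Put $\omega(s,t)=\varpi(s,t)+\int_s^t|b_u|du$ and $\gamma_0=(N+1)\alpha>1$.
From every starting point there is a solution such that
\begin{equation}\label{in.davie}
\Bigl|z_t-\cE^V_{s,t}(z_s)-\int_s^tb_udu\Bigr|\le C\omega(s,t)^{\gamma_0}
\qquad\mbox{if }\omega(s,t)\le1 .
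\end{equation}
The constant depends only on $\|V\|_{C_b^N}$, $\alpha$ and the dimensions.
If $V$ is of $C_b^{N+1}$, the solution is unique.
\end{proposition}

For $b=0$ this is \cite[Section 3]{davie} when $N=2$, and
\cite[Section 10.3]{fv} when $B$ is weakly geometric.
(Uniqueness in Davie's sense follows from the Lipschitz continuity of the flow
by a telescoping sum.)
For general $b$, apply these results to the Young pairing of $B$ and $\int b$,
with constant vector fields for the new components.
The cross terms in the Euler expansion are $O(\omega^{1+\alpha})$, and $1+\alpha\ge\gamma_0$.

It follows that, for $\omega(s,t)\le1$,
\begin{equation}\label{in.incr}
|z_{s,t}|\le C\bigl\{|B^1_{s,t}|+\varpi(s,t)^{2\alpha}+\omega(s,t)\bigr\}
\le C\omega(s,t)^\alpha .
\end{equation}
Let $\Phi(b)$ be the solution with $V=\sigma$ starting at $x_0$.
By superadditivity, for each fixed $c$ the interval $[0,t]$ splits into at most
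$C(\cN+\int_0^t|b|)$ intervals with $\omega\le c$. Hence
\begin{equation}\label{in.apriori}
\sup_{s\le t}|\Phi(b)_s|\le C\Bigl(\cN+\int_0^t|b_s|ds\Bigr),\qquad
\|\Phi(b)\|_\alpha\le C(1+\vertiii{B}_\alpha+|b|_4)^C .
\end{equation}
For the second bound, note that
$\omega(s,t)\le(T^{1/4}\vertiii{B}_\alpha^{1/\alpha}+|b|_4)(t-s)^{3/4}$.
Use \eqref{in.incr} when the right hand side is at most $1$, and the first bound otherwise.

\subsection{Variation of constants}

Let $X=\Phi(b)$ and $X'=\Phi(b')$, and now put
$\omega(s,t)=\varpi(s,t)+\int_s^t(|b|+|b'|)$. Define
\[
\Sigma_i(x,x')=\int_0^1\nabla\sigma_i(x'+\lambda(x-x'))d\lambda,\qquad
D_i=\sigma_i(x)\cdot\nabla_x+\sigma_i(x')\cdot\nabla_{x'},
\]
and define matrix-valued functions by $A_\emptyset=\Id$ and
$A_{i\bi}=D_iA_\bi+A_\bi\Sigma_i$.
These are bounded and continuous for $|\bi|\le N$.
Applying $D_i$ repeatedly, we get
$\sigma_\bi(x)-\sigma_\bi(x')=A_\bi(x,x')(x-x')$. Therefore
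\begin{equation}\label{eq.euler}
\cE^\sigma_{s,t}(X_s)-\cE^\sigma_{s,t}(X'_s)=A_{s,t}(X_s-X'_s),\qquad
A_{s,t}:=\sum_{|\bi|\le N}A_\bi(X_s,X'_s)B^\bi_{s,t}.
\end{equation}

\begin{lemma}\label{lem.voc}
There are a constant $c_0\in(0,1]$ and a unique continuous path $J=J(X,X')$ of
invertible matrices with $J_0=\Id$ such that, whenever $\omega(s,t)\le c_0$,
\begin{equation}\label{in.J}
|J_tJ_s^{-1}-A_{s,t}|\le C\omega(s,t)^{\gamma_0},\qquad
|J_tJ_s^{-1}-\Id|\vee|A_{s,t}-\Id|\le\tfrac12 .
\end{equation}
Write $K=J^{-1}$. If $v$ is continuous on $[a,a']$, $\phi\in L^1$, and
$v_t-A_{s,t}v_s-\int_s^t\phi$ is negligible, then
$K_tv_t=K_av_a+\int_a^tK_s\phi_sds$. In particular,
\begin{equation}\label{eq.voc}
X_t-X'_t=J_t\int_0^tK_s(b_s-b'_s)ds .
\end{equation}
\end{lemma}

\begin{proof}
Consider the vector fields $(\sigma_i(x),\sigma_i(x'),\chi(v)\Sigma_i(x,x')v)$.
Here $v$ is a matrix, and $\chi$ is a smooth compactly supported function equal to
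$1$ near $\{|v-\Id|\le1/2\}$. These fields are of $C^N_b$.
On an interval $[a,a']$ with $\omega(a,a')\le c_0$, apply
Proposition \ref{prop.davie} with drift $(b,b',0)$ and starting point $(X_a,X'_a,\Id)$.
The first two components of the solution are $X$ and $X'$, by uniqueness.
If $c_0$ is small, \eqref{in.incr} shows that the third component $v^a$ stays within
$1/2$ of $\Id$, and also $|A_{s,t}-\Id|\le1/2$.
The Euler expansion of the third component is then $A_{s,t}v^a_s$, so
$|v^a_t-A_{s,t}v^a_s|\le C\omega(s,t)^{\gamma_0}$.
Divide $[0,T]$ into such intervals, and set $J_t=v^a_tJ_a$ on each of them.

Let $v,\phi$ be as in the statement. Within one interval of the partition,
\[
K_tv_t-K_sv_s-K_t\int_s^t\phi_udu
=K_t\Bigl(v_t-A_{s,t}v_s-\int_s^t\phi_udu\Bigr)+K_t(A_{s,t}-J_tK_s)v_s
\]
is negligible. Summing over partitions with mesh tending to zero gives the formula for $K_tv_t$.
With $v=v^a$ and $a$ arbitrary, it gives $v^a_t=J_tK_a$, and hence \eqref{in.J}.
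With $\phi=0$ it gives uniqueness.
Finally, \eqref{eq.euler} allows us to take $v=X-X'$ and $\phi=b-b'$.
\end{proof}

For $M\ge1$ let $\cS_M=\{\Phi(b):|b|_4\le M\}$. Put $\alpha'=\min\{2\alpha,3/4\}$ and
\begin{equation}\label{def.L}
\sL=C_1(1+\vertiii{B}_\alpha)^{C_1}e^{C_1(\cN+M)},
\end{equation}
where $C_1$ is a sufficiently large constant.

\begin{lemma}\label{lem.stab}
Let $X,X'\in\cS_M$, and let $Z$ be any of $X,J,K$.
\begin{enumerate}
\item[{\rm (1)}] $\|Z\|_\infty+\|Z\|_\alpha\le\sL$ and
$|Z_{s,t}|\le\sL\{|B^1_{s,t}|+(t-s)^{\alpha'}\}$.
\item[{\rm (2)}] $Z_t$ is within $\sL(t-s)^{3/4}$ of a Borel function of
$(X_s,X'_s,J_s)$. This function depends only on $s,t,B,M$.
\item[{\rm (3)}] For each $t$, $J|_{[0,t]}$ is a continuous function of
$(X,X')|_{[0,t]}$ on $\cS_M^2$, in the uniform topology.
\item[{\rm (4)}] If $b-b'=\xi+\phi$ with
$|\phi_t|\le\lambda\sup_{s\le t}|X_s-X'_s|$ for a constant $\lambda$, then
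\[
\|X-X'\|_\alpha\le C\sL^Ce^{C\lambda}\Bigl\|\int_0^\cdot K_s\xi_sds\Bigr\|_\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Divide $[0,T]$ into at most $C(\cN+M)$ intervals with $\omega\le c_0$.
Let $\iota(t)\ge1$ be the index of the interval containing $t$. By \eqref{in.J},
\begin{equation}\label{in.iota}
|J_tK_s|\vee|J_sK_t|\le2^{\iota(t)-\iota(s)+1},\qquad s\le t .
\end{equation}
Together with \eqref{in.apriori}, this bounds $\|Z\|_\infty$.
Next, $\omega(s,t)\le M_1(t-s)^{3/4}$ with
$M_1=T^{1/4}\vertiii{B}_\alpha^{1/\alpha}+2M$.
If $M_1(t-s)^{3/4}>c_0$, then (1) and (2) follow from the sup bound.
Otherwise they follow from \eqref{in.davie}, \eqref{in.incr}, \eqref{in.J} and the identities
\[
K_{s,t}=K_t(\Id-J_tK_s),\qquad
K_t-K_sA_{s,t}^{-1}=K_t(A_{s,t}-J_tK_s)A_{s,t}^{-1}.
\]
The functions in (2) are then $\cE^\sigma_{s,t}(X_s)$, $A_{s,t}J_s$ and $K_sA_{s,t}^{-1}$.

For (3) we may take $t=T$. Let $(X^k,X'^k)\to(X,X')$.
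Along a subsequence, $J^k$ converges uniformly to some $J^*$, by (1), and
$|b^k|+|b'^k|$ converges weakly in $L^4$.
Passing to the limit in \eqref{in.J}, we see that $J^*_t-A_{s,t}J^*_s$ is negligible.
So $J^*=J$ by Lemma \ref{lem.voc}.

For (4), put $F=\int_0^\cdot K\xi\,ds$ and
$u_t=\sup_{s\le t}2^{-\iota(s)}|X_s-X'_s|$.
By \eqref{eq.voc} and \eqref{in.iota},
$u_t\le\|F\|_\infty+2\lambda\int_0^tu_sds$.
Gronwall's inequality gives $\|X-X'\|_\infty\le\sL e^{2\lambda T}\|F\|_\infty$.
Insert this into $X-X'=J(F+\int_0^\cdot K\phi\,ds)$ and use (1).
\end{proof}

In particular, \eqref{eq.voc} shows that, for $|b|_4,|b'|_4\le M$,
\begin{equation}\label{in.lip}
\sup_{s\le t}|\Phi(b)_s-\Phi(b')_s|\le\sL^2\int_0^t|b_s-b'_s|ds .
\end{equation}

\section{Slow-fast system of rough differential equations}

\subsection{Deterministic aspects}

For a path $\varphi$, let $\varphi^{[t]}=(\varphi_{t+\ve u})_{u\le0}$ be its past
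on the fast time scale. Let $\cW$ be the Banach space of continuous
$\theta\colon(-\infty,0]\to\R^m$ with $\theta_u=o(u^2)$ as $u\to-\infty$, normed by
\[
\|\theta\|_\cW=\sup_{u\le0}(1+|u|)^{-2}|\theta_u| .
\]
Points of $\R^m$ are identified with constant paths.
Proposition \ref{prop.G} constructs a map $G\colon\cW\to\R^m$ that extends $\bar f$.
The value $G(\theta)$ is the mean of $f(\theta_0,Y_0)$ when the fast equation has run
since time $-\infty$ with the slow variable following $\theta$.
The map $G$ has linear growth, and its Lipschitz constant on the ball of radius
$R\ge1$ is at most $CR^\nu$.

Besides \eqref{def.av}, we use the deterministic equation with memory
\begin{equation}\label{def.hat}
\hat X^\ve=\Phi(\hat b),\qquad\hat b_t=G\bigl((\hat X^\ve)^{[t]}\bigr).
\end{equation}
For either equation, \eqref{in.apriori}, linear growth and Gronwall's inequality
bound the solution and its drift by $C\cN$.
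After truncating the drift above this level, Picard iteration based on
\eqref{in.lip} gives existence and uniqueness.

\subsection{Probabilistic aspects}

\begin{definition}\label{def.sol}
A solution of \eqref{def.SF} is a continuous adapted pair $(X^\ve,Y^\ve)$ such that
$X^\ve=\Phi(b^\ve)$ with $b^\ve_t=f(X^\ve_t,Y^\ve_t)$, and such that the second
equation of \eqref{def.SF} holds in It\^o's sense.
\end{definition}

The solution built in \cite{ina} from a joint lift of $B$ and $w$ has these two
properties \cite[Lemma 4.2 and Proposition 4.7]{ina}.
By uniqueness, it coincides with ours.

\begin{proposition}\label{prop.wp}
For deterministic $B$, the system \eqref{def.SF} has a unique solution.
There is a constant $C_0$ such that, for all $p,k\ge1$,
\begin{equation}\label{in.wp}
\bigl\||b^\ve|_4\bigr\|_{L^p}\le C_p\cN,\qquad
\PP(|b^\ve|_4\ge C_0\cN)\le C_k\ve^k .
\end{equation}
\end{proposition}

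\begin{proof}
If $f,g,h$ are bounded and Lipschitz, \eqref{in.lip} and Doob's inequality make
the usual Picard iteration converge in $L^2$, uniformly in time.
By truncation we get a unique solution up to the exit time $\tau_R$ of
$(X^\ve,Y^\ve)$ from the ball of radius $R$. We drop the index $\ve$.

In case {\bf (H6)}(a), \eqref{in.apriori} and Gronwall's inequality bound $X$ and
$b$ by $C\cN$. By \eqref{in.lyap}, $Y$ does not explode, and \eqref{in.wp} is clear.

In case (b), let $p\ge4$ and $u(t)=1+\E\sup_{s\le t\wedge\tau_R}|X_s|^p$.
Since $\eta_2\le2$, \eqref{in.lyap} and Lemma \ref{lem.diss} give
$\E[|Y_t|^p{\bf 1}_{\{t<\tau_R\}}]\le Cu(t)$.
Then \eqref{in.apriori} gives $u(t)\le C\cN^p+C\int_0^tu(s)ds$, so
$u(T)\le C\cN^p$ uniformly in $R$.
By \eqref{in.lyap} again, $\E|Y_{T\wedge\tau_R}|^2$ is bounded in $R$.
Hence there is no explosion, and
\[
\bigl\|\|X\|_\infty\bigr\|_{L^p}+\sup_t\|Y_t\|_{L^p}\le C\cN .
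\]
This proves the first bound in \eqref{in.wp}.

For the second, let $\cM_t=4\int_0^t|Y_s|^2\la Y_s,h(X_s,Y_s)dw_s\ra$.
Burkholder's inequality bounds every $L^p$-norm of $\|\cM\|_\infty$ by $C_p\cN^4$.
It\^o's formula for $|Y|^4$ gives
\[
c\int_0^t|Y_s|^4ds\le\ve|y_0|^4+C\int_0^t(1+|X_s|^4)ds+\sqrt\ve\,\cM_t .
\]
Combining this with \eqref{in.apriori}, we get
\[
\int_0^t|b_s|^4ds\le C(\cN^4+\sqrt\ve\|\cM\|_\infty)+C\int_0^t\!\!\int_0^s|b_v|^4dv\,ds .
\]
Thus $|b|_4^4\le C(\cN^4+\sqrt\ve\|\cM\|_\infty)$, and Markov's inequality completes the proof.
\end{proof}

The same iteration, localized by stopping $\varpi(0,t)$, applies to a random adapted $B$.
It exhibits the solution as a measurable function of $(B,w)$.
So, if $B$ is independent of $w$, conditioning on $B$ reduces matters to a deterministic driver.

\section{Proof of main results}

Until Subsection 5.3, $B$ is deterministic.
Fix $M=C_0\cN$, with $C_0$ so large that \eqref{in.wp} holds and
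$\bar X,\hat X^\ve\in\cS_M$. Let $\sL$ be given by \eqref{def.L}.
We write $a\lesssim a'$ for $a\le C\sL^Ca'$, and note that $C\sL^C\le\sC(B)$.
Paths in $\cS_M$ are bounded by $C\cN$. On their pasts, $G$ is therefore
Lipschitz for the sup-norm with constant $C\cN^\nu$.
We abbreviate $\hat X=\hat X^\ve$.

\subsection{The fluctuation}

Let $\tau=\inf\{t:\int_0^t|b^\ve_s|^4ds\ge M^4\}$ and
$X=\Phi(b^\ve{\bf 1}_{[0,\tau]})\in\cS_M$.
Let $Y$ solve the fast equation of \eqref{def.SF} with $X$ in place of $X^\ve$.
On the event $\mathcal G_\ve=\{|b^\ve|_4<M\}$ we have $(X,Y)=(X^\ve,Y^\ve)$.
By \eqref{in.lyap}, $\sup_t\|Y_t\|_{L^q}\lesssim1$ whenever ${\bf (H4)}_q$ holds.

Let $J=J(X,\hat X)$ and $K=J^{-1}$.
By Lemma \ref{lem.stab}(2) and (3), these processes are adapted and
\begin{equation}\label{in.pred}
|X_t-\E_sX_t|+|K_t-\E_sK_t|\lesssim(t-s)^{3/4}\qquad\mbox{a.s.}
\end{equation}
Thus $X$ and $K$ are rough, but can be predicted with an error of order higher than $1/2$.
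This is where we use that $B$ is deterministic. Set
\[
\zeta_t=K_t\bigl\{f(X_t,Y_t)-G(X^{[t]})\bigr\}.
\]

\begin{lemma}\label{lem.decor}
For every $p\ge2$ and $0\le s\le t\le T$,
\[
\|\E_s\zeta_t\|_{L^p}\lesssim e^{-c(t-s)/\ve}+(t-s)^{3/4}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\E_sX$ be the conditional expectation of $X$ as a random continuous path.
It is bounded by $C\cN$ and agrees with $X$ up to time $s$. By \eqref{in.pred},
\[
\sup_{u\le t}|X_u-\theta_u|\lesssim(t-s)^{3/4}.
\]
Let $\tilde Y$ solve the fast equation on $[s,t]$ with $\theta$ in place of $X$ and
$\tilde Y_s=Y_s$. The path $\theta$ is $\cF_s$-measurable. So, in the notation of Appendix B,
$\E_sf(\theta_t,\tilde Y_t)=G_{(t-s)/\ve}(\theta^{[t]},Y_s)$.
Hence Proposition \ref{prop.G}(1) shows that
\[
\tilde\zeta:=(\E_sK_t)\{f(\theta_t,\tilde Y_t)-G(\theta^{[t]})\}
\quad\mbox{satisfies}\quad
|\E_s\tilde\zeta|\lesssim e^{-c(t-s)/\ve}(1+|Y_s|).
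\]

By \eqref{in.lyap}, Lemma \ref{lem.diss} and Jensen's inequality,
$\E_s|\tilde Y_u|^a\lesssim1+e^{-c(u-s)/\ve}|Y_s|^a$ for $a=1$ and for $a=2r\le q$.
Then \eqref{in.contr} gives
\begin{align*}
\E_s|Y_t-\tilde Y_t|^2
&\lesssim(t-s)^{3/2}\int_s^te^{-c(t-u)/\ve}\,\E_s[1+|\tilde Y_u|^{2r}]\frac{du}\ve\\
&\lesssim(t-s)^{3/2}\bigl(1+e^{-c(t-s)/\ve}|Y_s|^{2r}\bigr).
\end{align*}
We now estimate $\E_s|\zeta_t-\tilde\zeta|$ by these bounds, \eqref{in.pred}, and the
Lipschitz continuity of $f$ and $G$. The result is
\[
|\E_s\zeta_t|\lesssim(t-s)^{3/4}+z,\qquad
z:=e^{-c(t-s)/\ve}(1+|Y_s|)^{r\vee1}.
\]
In case {\bf (H6)}(b), $Y_s$ has all moments and we are done.
In case (a) we also have $|\zeta_t|\lesssim1$, so $z$ may be replaced by
$z\wedge1\le z^{1/p}$. Since $r\vee1\le q$, we have
$\|z^{1/p}\|_{L^p}\lesssim e^{-c(t-s)/(p\ve)}$.
\end{proof}

From now on, $\Lambda=\lceil(1+\log\ve^{-1})^2\rceil$.

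\begin{lemma}\label{lem.mom}
For every $p\ge2$ and every Borel set $I\subset[0,T]$ of measure $|I|$,
\[
\Bigl\|\int_I\zeta_tdt\Bigr\|_{L^p}\lesssim\sqrt{\ve|I|}.
\]
\end{lemma}

\begin{proof}
For $j\ge1$ let $I_j=I\cap[(j-1)\ve,j\ve)$ and $\chi_j=\int_{I_j}\zeta_tdt$.
Write $\E^j=\E_{j\ve\wedge T}$. Lemma \ref{lem.decor} gives
\[
\|\E^{j-k}\chi_j\|_{L^p}\lesssim|I_j|\{e^{-ck}+(k\ve)^{3/4}\},\qquad0\le k\le j .
\]
Decompose
\[
\sum_j\chi_j=\sum_{k=0}^{\Lambda-1}\sum_{j>k}(\E^{j-k}-\E^{j-k-1})\chi_j
+\sum_j\E^{(j-\Lambda)\vee0}\chi_j .
\]
For fixed $k$, the inner sum consists of martingale differences.
Since $\sum_j|I_j|^2\le\ve|I|$, the inequalities of Burkholder and Minkowski show that
its $L^p$-norm is $\lesssim\sqrt{\ve|I|}\{e^{-ck}+((k+1)\ve)^{3/4}\}$.
The sum of the braces over $k<\Lambda$ is bounded uniformly in $\ve$.
The norm of the last sum is
\[
\lesssim\sum_j|I_j|\{e^{-cj}+e^{-c\Lambda}+(\Lambda\ve)^{3/4}\}
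\lesssim\min\{\ve,|I|\}+|I|\sqrt\ve\lesssim\sqrt{\ve|I|}. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop.fluct}
For every $p\ge1$, $\E[\|X^\ve-\hat X^\ve\|_\alpha^p]^{1/p}\le\sC(B)\sqrt\ve$.
\end{proposition}

\begin{proof}
Put $W^\ve=\ve^{-1/2}\int_0^\cdot\zeta_sds$.
Since $\alpha<1/2$, Lemma \ref{lem.mom} and Kolmogorov's criterion give
$\|\|W^\ve\|_\alpha\|_{L^p}\lesssim1$.
On $\mathcal G_\ve$ we apply Lemma \ref{lem.stab}(4) with
\[
\xi_t=f(X_t,Y_t)-G(X^{[t]}),\qquad\phi_t=G(X^{[t]})-G(\hat X^{[t]}),\qquad\lambda=C\cN^\nu .
\]
This gives $\|X^\ve-\hat X\|_\alpha\le\sC(B)\sqrt\ve\,\|W^\ve\|_\alpha$ on $\mathcal G_\ve$.
On the complement, use Schwarz's inequality, \eqref{in.apriori} and \eqref{in.wp}.
\end{proof}

\subsection{The bias}

For a path $\varphi$ and $\delta>0$, define the local oscillation
\[
o^\varphi_t(\delta)=\sup_{s\le t}\frac{|\varphi_t-\varphi_s|}{1+(t-s)/\delta}.
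\]
We write $o^B$ when $\varphi=B^1_{0,\cdot}$.
Let $\delta_j=2^j\ve$, let $j_*$ be the largest $j$ with $\delta_j\le1$, and put
\[
\mathfrak m_\ve(B)=\sum_{j=0}^{j_*}2^{-j}\bigl(|o^B(\delta_j)|_4+\delta_j^{\alpha'}\bigr)^\kappa .
\]

\begin{proposition}\label{prop.bias}
Under ${\bf (H7)}_\kappa$ we have
$\|\hat X^\ve-\bar X\|_\alpha\le\sC(B)\{\ve^{1-\alpha}+\mathfrak m_\ve(B)\}$.
\end{proposition}

\begin{proof}
In this proof only, $K=J(\hat X,\bar X)^{-1}$.
Put $\xi_t=G(\hat X^{[t]})-\bar f(\hat X_t)$ and $o_t=o^{\hat X}_t+o^K_t$.
By Lemma \ref{lem.stab}(1),
\begin{equation}\label{in.osc}
o_t(\delta)\lesssim o^B_t(\delta)+\delta^{\alpha'}\lesssim\delta^\alpha,\qquad\delta\le1 .
\end{equation}
We claim that, for $0\le a\le a'\le T$,
\begin{equation}\label{in.claim}
\Bigl|\int_a^{a'}K_t\xi_tdt\Bigr|\lesssim\min\{\ve,a'-a\}
+\int_a^{a'}\sum_{j=0}^{j_*}2^{-j}o_t(\delta_j)^\kappa dt .
\end{equation}
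Given this, Schwarz's inequality and \eqref{in.osc} yield
$\|\int_0^\cdot K\xi\,dt\|_\alpha\lesssim\ve^{1-\alpha}+\mathfrak m_\ve(B)$.
The proposition then follows from Lemma \ref{lem.stab}(4) with
$\phi=\bar f(\hat X)-\bar f(\bar X)$.

To prove \eqref{in.claim}, set $\eta_t=\hat X^{[t]}-\hat X_t\in\cW$, so that
$\|\eta_t\|_\cW\le o_t(\ve)$.
If $\kappa=1$, then $|\xi_t|\lesssim o_t(\ve)$ and we are done.
If $a'-a\le\ve$, the claim follows from $|\xi_t|\lesssim1$.
So let $\kappa>1$ and $a'-a>\ve$.
Let $\Gamma$ be the derivative of $G$, and put $\Pi_t=K_t\Gamma(\hat X_t)$.
By Proposition \ref{prop.G}(3),
\[
|K_t\xi_t-\Pi_t\eta_t|\lesssim o_t(\ve)^\kappa .
\]
It remains to estimate $\int_a^{a'}\Pi_t\eta_tdt$.

The cancellation comes from the fact that $\eta$ is the time derivative of a small path:
\[
\eta_t=\dot\Theta_t,\qquad
\Theta_t(u):=-\int_{t+\ve u}^t\hat X_sds,\qquad\|\Theta_t\|_\cW\lesssim\ve .
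\]
Let $\ve\le\delta\le1$ and $0\le t-s\le\delta$. For $\ve u\le v\le0$ we have
$|\hat X_{t+v}-\hat X_{s+v}|\le(3+2|u|)o_t(\delta)$.
Integrating in $v$, and using the H\"older continuity of $\Gamma$, we get
\begin{equation}\label{in.PiTheta}
\|\Theta_t-\Theta_s\|_\cW\le3\ve\,o_t(\delta),\qquad
|\Pi_t-\Pi_s|\lesssim o_t(\delta)^{\kappa-1}.
\end{equation}

For $0\le j\le j_*$, let $\Pi^j_t$ and $\Theta^j_t$ be the averages of $\Pi$ and
$\Theta$ over $[t-\delta_j,t]$. Put $\Pi^{-1}=\Pi$ and $\Theta^{-1}=\Theta$
(the superscript is an index), and set $F_j=\int_a^{a'}\Pi^j_t\dot\Theta^j_tdt$.
For $-1\le j<j_*$ and $\delta=\delta_{j+1}$, \eqref{in.PiTheta} and
$\|\dot\Theta_t\|_\cW\le o_t(\ve)$ give
\begin{align*}
|\Pi^j_t-\Pi^{j+1}_t|+\delta|\dot\Pi^{j+1}_t|&\lesssim o_t(\delta)^{\kappa-1},\\
\|\Theta^j_t-\Theta^{j+1}_t\|_\cW+\delta\|\dot\Theta^j_t\|_\cW&\lesssim\ve\,o_t(\delta).
\end{align*}
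Integration by parts yields
\[
F_j-F_{j+1}=\int_a^{a'}\bigl\{(\Pi^j-\Pi^{j+1})\dot\Theta^j
-\dot\Pi^{j+1}(\Theta^j-\Theta^{j+1})\bigr\}dt
+\Bigl[\Pi^{j+1}(\Theta^j-\Theta^{j+1})\Bigr]_a^{a'} .
\]
The integrand is $\lesssim2^{-(j+1)}o_t(\delta_{j+1})^\kappa$.
The boundary term is $\lesssim\ve\delta_{j+1}^\alpha$ by \eqref{in.osc}, so the sum of
the boundary terms is $\lesssim\ve$.
Finally, $|F_{j_*}|\lesssim\ve$ because $\delta_{j_*}>1/2$.
Summing over $j$ bounds $F_{-1}$ as required in \eqref{in.claim}.
\end{proof}

\subsection{The rates}

The optimality assertions in Theorems \ref{thm.main} and \ref{thm.clt} are proved in Section 6.

\begin{proof}[Proof of Theorem \ref{thm.main}]
Since $\hat X^\ve$ is deterministic, \eqref{main.1} follows from
Proposition \ref{prop.fluct} and Jensen's inequality.
Next, $o^B_t(\delta)\le\vertiii{B}_\alpha\delta^\alpha$ and $\kappa\alpha<1$, so
$\mathfrak m_\ve(B)\le C(1+\vertiii{B}_\alpha)^2\ve^{\kappa\alpha}$. Thus
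\begin{equation}\label{in.bias}
\|\hat X^\ve-\bar X\|_\alpha\le\sC(B)(\ve^{1-\alpha}+\ve^{\kappa\alpha}).
\end{equation}
Together with Proposition \ref{prop.fluct}, this gives \eqref{main.2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.random}]
By \eqref{main.2}, $\E[\|X^\ve-\bar X\|_\alpha^p\,|\,B]\to0$ almost surely.
By \eqref{in.apriori} and \eqref{in.wp}, this conditional moment is at most
$C(1+\vertiii{B}_\alpha)^C$. Dominated convergence gives (1).

For (2), Kolmogorov's criterion gives
$\|\sup_{t-\delta\le s\le t}|B^1_{s\vee0,t}|\|_{L^p}\le C\delta^H$. Since
\[
o^B_t(\delta)\le\sum_{i\ge0}2^{1-i}\sup_{t-2^i\delta\le s\le t}|B^1_{s\vee0,t}|,
\]
we get $\|o^B_t(\delta)\|_{L^p}\le C\delta^H$ for all $p$.
Put $\rho=\min\{1/2,\kappa H\}$. As $\alpha'\ge H$ and $\delta_j\le1$,
\[
\|\mathfrak m_\ve(B)\|_{L^p}\le C\sum_{j\le j_*}2^{-j}\delta_j^\rho\le C\ve^\rho .
\]
Propositions \ref{prop.fluct} and \ref{prop.bias} give
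\[
\E[\|X^\ve-\bar X\|_\alpha^p\,|\,B]^{1/p}\le\sC(B)\{\sqrt\ve+\mathfrak m_\ve(B)\}.
\]
Since $\sC(B)$ is finite almost surely, (2) follows.

In case (3), $\vertiii{B}_\alpha$ has all moments \cite[Chapter 15]{fv}.
The tail estimate of \cite{cll} states that
$\PP(\cN>k)\le C\exp(-ck^a)$ for every $a<1+2H$.
Hence $\sC(B)$ has all moments, and (3) follows from Schwarz's inequality.
\end{proof}

\subsection{The central limit theorem}

\begin{proof}[Proof of Theorem \ref{thm.clt}]
We return to deterministic $B$ and the notation of Subsection 5.1.
By Proposition \ref{prop.fluct}, \eqref{in.wp} and \eqref{in.bias}, both $X$ and
$\hat X$ converge to $\bar X$ uniformly, in probability.
By Lemma \ref{lem.stab}(3), $J$ and $K$ converge in the same sense to
$\bar J=J(\bar X,\bar X)$ and $\bar K=\bar J^{-1}$.

\medskip\noindent
{\it Step 1.} We show that $W^\ve=\ve^{-1/2}\int_0^\cdot\zeta_sds$ converges in law to
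$\bar W=\int_0^\cdot\bar K_sQ(\bar X_s)^{1/2}d\tilde w_s$.
The family $W^\ve$ is tight, so it suffices to consider finite-dimensional laws.
We use Bernstein's blocks. Let $\delta=\Lambda^2\ve$ and $t_j=j\delta$, and put
\[
S_j=\ve^{-1/2}\int_{t_j+\Lambda\ve}^{t_{j+1}}\zeta_tdt,\qquad t_{j+1}\le T .
\]
For fixed $t$, the blocks with $t_{j+1}\le t$ leave uncovered a part of $[0,t]$ of
measure at most $T/\Lambda+\delta$.
So Lemma \ref{lem.mom} gives $W^\ve_t-\sum_{t_{j+1}\le t}S_j\to0$ in $L^2$.
Lemmas \ref{lem.decor} and \ref{lem.mom} also give
\begin{equation}\label{in.blocks}
\sum_j\|\E_{t_j}S_j\|_{L^2}\lesssim\ve^{-1/2}(e^{-c\Lambda}+\delta^{3/4})\to0,\qquad
\sum_j\E|S_j|^4\lesssim\delta\to0 .
\end{equation}

Let $Y^j$ solve the fast equation on $[t_j,t_{j+1}]$ with the slow variable frozen at
$X_{t_j}$ and with $Y^j_{t_j}=Y_{t_j}$.
Define $S'_j$ like $S_j$, with $\zeta_t$ replaced by $K_{t_j}\tilde f_{X_{t_j}}(Y^j_t)$.
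By \eqref{in.contr} and Lemma \ref{lem.stab}(1), for $t\in[t_j,t_{j+1}]$,
\[
\|Y_t-Y^j_t\|_{L^2}\lesssim\delta^\alpha,\qquad
\|X^{[t]}-X_{t_j}\|_\cW+|K_t-K_{t_j}|\lesssim\delta^\alpha .
\]
Hence $\|S_j-S'_j\|_{L^2}\lesssim\ve^{-1/2}\delta^{1+\alpha}=\Lambda\delta^\alpha\sqrt\delta$,
which is $o(\sqrt\delta)$, while $\|S_j\|_{L^2}\lesssim\sqrt\delta$.
Applying Lemma \ref{lem.Q} to $S'_j$, we obtain
\[
\E_{t_j}[S_j\otimes S_j]=\delta K_{t_j}Q(X_{t_j})K_{t_j}^\top+o(\delta)
\]
in $L^1$, uniformly in $j$. Therefore
\[
\sum_{t_{j+1}\le t}\E_{t_j}[S_j\otimes S_j]\to\int_0^t\bar K_sQ(\bar X_s)\bar K_s^\top ds
\qquad\mbox{in probability}.
\]
This convergence and \eqref{in.blocks} verify the covariance and Lindeberg conditions
of the functional CLT for martingale difference arrays
\cite[Theorem VIII.3.33]{js}, applied to $S_j-\E_{t_j}S_j$. This completes Step 1.

\medskip\noindent
{\it Step 2.} Let $U^\ve=\ve^{-1/2}(X^\ve-\hat X)$.
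By Proposition \ref{prop.fluct}, all moments of $\|U^\ve\|_\alpha$ are bounded in $\ve$.
In particular, $U^\ve$ is tight in $\cC^\beta$. On $\mathcal G_\ve$, \eqref{eq.voc} reads
\[
U^\ve_t=J_t\Bigl(W^\ve_t+\int_0^tK_s\,\ve^{-1/2}\{G(X^{[s]})-G(\hat X^{[s]})\}ds\Bigr).
\]
On constant paths, $\Gamma$ restricts to $\nabla\bar f$. So Proposition \ref{prop.G}(3) gives
\begin{align*}
&\bigl|\ve^{-1/2}\{G(X^{[s]})-G(\hat X^{[s]})\}-\nabla\bar f(\bar X_s)U^\ve_s\bigr|\\
&\qquad\lesssim\ve^{(\kappa-1)/2}\|U^\ve\|_\infty^\kappa
+\|\hat X^{[s]}-\bar X_s\|_\cW^{\kappa-1}\|U^\ve\|_\infty+\ve^\alpha\|U^\ve\|_\alpha .
\end{align*}
The right hand side tends to zero in probability, uniformly in $s$. Hence
\[
U^\ve-\bar J\Bigl(W^\ve+\int_0^\cdot\bar K_s\nabla\bar f(\bar X_s)U^\ve_sds\Bigr)\to0
\]
uniformly, in probability. The solution of this linear Volterra equation depends
continuously on its forcing. So Step 1 shows that $U^\ve\to U$ in law, and by
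tightness the convergence holds in $\cC^\beta$.

Finally, $\E U^\ve_t\to\E U_t=0$ by uniform integrability.
As $\E U^\ve$ is bounded in $\cC^\alpha$, it tends to zero in $\cC^\beta$.
This proves the first assertion, because $\ve^{-1/2}(X^\ve-\E X^\ve)=U^\ve-\E U^\ve$.
If $\kappa\alpha>1/2$, then $\ve^{-1/2}\|\hat X-\bar X\|_\alpha\to0$ by \eqref{in.bias},
which proves the second.
\end{proof}

\section{Optimality}

In this section $T=1$. A real path $\psi$ with $\psi_0=0$ is lifted by
$B^k_{s,t}=(\psi_{s,t})^k/k!$. In the first two examples $m=2$, $d=n=e=1$,
$(x_0,y_0)=0$, $h$ is constant, and
\[
\sigma=(1,0)^\top,\qquad f(x,y)=(0,\varphi(x^1-y))^\top,\qquad g(x,y)=x^1-y .
\]
For bounded Lipschitz $\varphi$, conditions {\bf (H1)}--{\bf (H6)} hold with $\nu=1$.
The first coordinate of $X^\ve$ is $\psi$. We denote the second coordinates of $X^\ve_1$ and
$\bar X_1$ by $Z^\ve$ and $\bar Z$. Let $V$ solve
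\begin{equation}\label{def.V}
V_t=\psi_t-\ve^{-1}\int_0^tV_sds .
\end{equation}

\begin{example}[The exponent $\kappa\alpha$]
Let $h=0$ and $\varphi(z)=|z|^\kappa/(1+|z|^\kappa)$, so that ${\bf (H7)}_\kappa$ holds.
Then $\mu^x$ is the point mass at $x^1$, $\bar Z=0$, $Q=0$ and
$Z^\ve=\int_0^1\varphi(V_t)dt$. Take the $\alpha$-H\"older Weierstrass function
\[
\psi_t=\sum_{k\ge0}2^{-k\alpha}\sin(2^{k+1}\pi t).
\]
Choose $k$ with $1\le2^k\ve<2$, and put $\lambda=2^{k+1}\pi$.
Multiplying \eqref{def.V} by $\sin\lambda t$ and integrating, we get
\[
\frac{2^{-k\alpha}}2=\int_0^1V_t\Bigl(\sin\lambda t+\frac{\cos\lambda t-1}{\ve\lambda}\Bigr)dt
\le\frac32\int_0^1|V_t|dt .
\]
Since $\|V\|_\infty\le2\|\psi\|_\infty$, Jensen's inequality gives
$Z^\ve-\bar Z\ge c\ve^{\kappa\alpha}$ for all $\ve\le1$.
So the exponent $\kappa\alpha$ in \eqref{main.2} is optimal.
Moreover $U=0$ here, so the CLT around $\bar X$ fails if $\kappa\alpha\le1/2$.

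Now let $\psi$ be an fBM with Hurst parameter $H$.
Then $V$ has the law of $(\ve^HV'_{t/\ve})_t$, where $V'$ is the fractional
Ornstein--Uhlenbeck process started at $0$.
The process $V'$ differs from a stationary ergodic Gaussian process, of variance
$v_H>0$, by $e^{-u}$ times a Gaussian variable \cite{ckm}.
Hence $\E Z^\ve\ge c\ve^{\kappa H}$ for small $\ve$, and the exponent in
Corollary \ref{cor.random}(3) is optimal too.
\end{example}

\begin{example}[The exponent $1/2$ and the threshold $1/4$]
Let $h=\sqrt2$ and $\varphi=\cos$. The coefficients are analytic, and the fast noise is
nondegenerate. Now $\psi_t-Y^\ve_t=V_t-O_t$, where $O$ is an Ornstein--Uhlenbeck
process with variance $1-e^{-2t/\ve}$. We find $\bar Z=e^{-1/2}$ and
\[
Q^{22}=2e^{-1}\int_0^\infty\{\cosh(e^{-u})-1\}du>0 .
\]
For every $\psi\in\cC^\alpha$, Theorem \ref{thm.clt} shows that
$\ve^{-1/2}(Z^\ve-\E Z^\ve)$ converges in law to a centered normal variable
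$\mathcal Z$ of variance $Q^{22}$.
As $\E|Z^\ve-\E Z^\ve|\le2\E|Z^\ve-\bar Z|$, the exponent $1/2$ can be improved
neither in \eqref{main.1} nor in \eqref{main.2}.

If $\psi$ is an fBM with $H<1/2$, then
\[
\E[Z^\ve|B]-\bar Z=-e^{-1/2}\int_0^1(1-\cos V_t)dt+O(\ve).
\]
By scaling and the ergodic theorem, $\ve^{-2H}$ times this quantity converges in
probability to $-a_H$, where $a_H=e^{-1/2}v_H/2>0$. Consequently, in law,
\[
\ve^{-\min\{1/2,\,2H\}}(Z^\ve-\bar Z)\longrightarrow
\begin{cases}
\mathcal Z,&H>1/4,\\
\mathcal Z-a_H,&H=1/4,\\
-a_H,&H<1/4 .
\end{cases}
\]
\end{example}

\begin{example}[Moments of $B$ do not give a rate]\label{ex.norate}
Let all dimensions be $1$, and take $\sigma=\sin x$, $f=\sin y$, $g=-y$, $h=0$ and
$(x_0,y_0)=(0,1)$. Let $\psi_t=\lambda t$, where $\PP(\lambda>u)=e^{-\sqrt u}$ for $u\ge0$.
Then $\vertiii{B}_\alpha$ has all moments, $\bar X=0$, and
$\dot X^\ve=\lambda\sin X^\ve+\sin(e^{-t/\ve})$.
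Let $\ve\le1/2$. If $X^\ve<1$ on $[0,1]$, then $X^\ve_\ve\ge\ve/3$ and
$\dot X^\ve\ge\lambda X^\ve/2$, so $X^\ve_1\ge(\ve/3)e^{\lambda/4}$.
Hence $\|X^\ve\|_\infty\ge1$ whenever $\lambda\ge4\log(3/\ve)$, and
\[
\E\|X^\ve-\bar X\|_\infty\ge\exp\bigl(-2\sqrt{\log(3/\ve)}\bigr).
\]
This decays more slowly than any power of $\ve$.
\end{example}

\appendix

\section{Dissipative inequalities}

For a continuous adapted process $V$, we write $dV\preceq F\,du$ if $V-\int F\,du$ is the
sum of a continuous local martingale and a nonincreasing process.

\begin{lemma}\label{lem.diss}
Let $V,F\ge0$ and $\lambda>0$, and suppose that $dV\preceq(-\lambda V+F)du$ on $[a,a']$.
Then
\[
\E_aV_u\le e^{-\lambda(u-a)}V_a+\int_a^ue^{-\lambda(u-v)}\E_aF_v\,dv .
\]
If the hypothesis holds only up to a stopping time $\tau$, the same is true with
$V_u{\bf 1}_{\{u<\tau\}}$ and $F_v{\bf 1}_{\{v<\tau\}}$ in place of $V_u$ and $F_v$.
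If $V_a=0$ and $0<\vartheta<1$, then
\begin{equation}\label{in.leng}
\E\sup_{a\le u\le a'}(e^{\lambda u}V_u)^\vartheta
\le\frac{2-\vartheta}{1-\vartheta}\,\E\Bigl(\int_a^{a'}e^{\lambda u}F_udu\Bigr)^\vartheta .
\end{equation}
\end{lemma}

\begin{proof}
We have $d(e^{\lambda u}V)\preceq e^{\lambda u}F\,du$. By localization and Fatou's lemma,
\[
\E_a[e^{\lambda\tau}V_\tau]\le e^{\lambda a}V_a+\E_a\int_a^\tau e^{\lambda v}F_vdv
\]
for all stopping times $\tau$ with values in $[a,a']$. This gives the first two assertions.
It is also the hypothesis of Lenglart's inequality \cite[Proposition IV.4.7]{ry},
whose conclusion is \eqref{in.leng}.
\end{proof}

For a continuous adapted process $\theta$, consider
\begin{equation}\label{def.fast}
dY_u=g(\theta_u,Y_u)du+h(\theta_u,Y_u)dw_u .
\end{equation}

\begin{lemma}
If ${\bf (H4)}_q$ holds, then
\begin{equation}\label{in.lyap}
d|Y|^q\preceq\{-c|Y|^q+C(1+|\theta|^{q\eta_2/2})\}du .
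\end{equation}
In particular, $Y$ does not explode.
There is $p_*>2$ with the following property. If $Y'$ solves \eqref{def.fast} with
$\theta'$ in place of $\theta$, and $\Delta=Y'-Y$, then for $2\le p\le p_*$,
\begin{equation}\label{in.contr}
d|\Delta|^p\preceq\bigl\{-c|\Delta|^p
+C|\theta-\theta'|^p(1+|\theta|^{\eta_1}+|\theta'|^{\eta_1}+|Y'|^r)^p\bigr\}du .
\end{equation}
For the fast equation in \eqref{def.SF}, the same holds with $du$ replaced by $dt/\ve$.
\end{lemma}

\begin{proof}
If $dZ=a\,du+\varsigma\,dw$ and $p\ge2$, It\^o's formula gives
\[
d|Z|^p\preceq\frac p2|Z|^{p-2}\{2\la Z,a\ra+(p-1)|\varsigma|^2\}du .
\]
So \eqref{in.lyap} follows from ${\bf (H4)}_q$ and Young's inequality.
For $Z=\Delta$, add and subtract $g(\theta,Y')$ and $h(\theta,Y')$.
Choose $p_*>2$ and $\lambda>0$ with
$\{(p_*-1)(1+\lambda)-1\}{\rm Lip}(h)^2\le\gamma_2/2$.
By {\bf (H5)}, the expression in braces in It\^o's formula is then at most
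\[
-\tfrac12\gamma_2|\Delta|^2+2|\Delta|\,|g(\theta',Y')-g(\theta,Y')|+C|\theta-\theta'|^2 .
\]
Now use {\bf (H3)} and Young's inequality.
\end{proof}

\section{Frozen SDE with a path as parameter}

For deterministic $\theta\in\cW$, $\ell\ge0$ and $y\in\R^n$, let $Y$ solve
\eqref{def.fast} on $[-\ell,0]$ with $Y_{-\ell}=y$. Set
\[
G_\ell(\theta,y)=\E f(\theta_0,Y_0).
\]

\begin{proposition}\label{prop.G}
There is a map $G\colon\cW\to\R^m$ such that $G(x)=\bar f(x)$ for constant paths $x$.
It has the following properties for $R\ge1$ and $\|\theta\|_\cW,\|\theta'\|_\cW\le R$.
\begin{enumerate}
\item[{\rm (1)}] $|G_\ell(\theta,y)-G(\theta)|\le Ce^{-c\ell}(R^C+|y|)$.
\item[{\rm (2)}] $|G(\theta)|\le CR$ and
$|G(\theta)-G(\theta')|\le CR^\nu\|\theta-\theta'\|_\cW$.
\item[{\rm (3)}] Under ${\bf (H7)}_\kappa$ with $\kappa>1$, $G$ has a Fr\'echet
derivative $\Gamma$. It satisfies $|\Gamma(\theta)|\le CR^\nu$ and
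\begin{align}
|G(\theta')-G(\theta)-\Gamma(\theta)(\theta'-\theta)|&\le CR^C\|\theta-\theta'\|_\cW^\kappa,
\label{in.taylor}\\
|\Gamma(\theta)-\Gamma(\theta')|&\le CR^C\|\theta-\theta'\|_\cW^{\kappa-1}.
\label{in.holder}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y,Y'$ be the solutions for $\theta,\theta'$ which start from $0$ at time $-\ell$.
Put $\eta=\theta'-\theta$ and $\Delta=Y'-Y$. All constants below are independent of $\ell$.
By \eqref{in.lyap} and Lemma \ref{lem.diss}, whenever ${\bf (H4)}_q$ holds,
\begin{equation}\label{in.pull}
\|Y_u\|_{L^q}+\|Y'_u\|_{L^q}\le C\{R(1+|u|)^2\}^{\eta_2/2}.
\end{equation}

For $\ell'\ge\ell$, use \eqref{in.contr} on $[-\ell,0]$ with equal parameters, together with
\eqref{in.pull}. This gives
$|G_{\ell'}(\theta,0)-G_\ell(\theta,y)|\le Ce^{-c\ell}(R^C+|y|)$.
So $G(\theta):=\lim_{\ell\to\infty}G_\ell(\theta,0)$ exists and (1) holds.
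Since $\int G_\ell(x,y)\mu^x(dy)=\bar f(x)$, we get $G(x)=\bar f(x)$.

The first bound in (2) follows from {\bf (H6)} and \eqref{in.pull}.
For the second, \eqref{in.contr}, \eqref{in.pull} and $2r\le q$ give
\[
\E|\Delta_0|^2\le C\int_{-\ell}^0e^{cu}|\eta_u|^2\{R(1+|u|)^2\}^{2\nu}du
\le CR^{2\nu}\|\eta\|_\cW^2 .
\]

For (3), let $Z$ solve the linearized equation
\[
dZ=(\nabla_yg\,Z+\nabla_xg\,\eta)du+(\nabla_yh\,Z+\nabla_xh\,\eta)dw,\qquad Z_{-\ell}=0,
\]
where the derivatives are evaluated at $(\theta_u,Y_u)$.
Put $\Upsilon_u=C(1+|\theta_u|+|\theta'_u|+|Y_u|+|Y'_u|)^C$.
By \eqref{in.pull}, every $L^p$-norm of $\Upsilon_u$ is at most $CR^C(1+|u|)^C$.
Condition {\bf (H5)} implies
\[
2\la v,\nabla_yg\,v\ra+|\nabla_yh\,v|^2\le-\gamma_2|v|^2,\qquad v\in\R^n,
\]
and $\nabla h$ is bounded. Hence $d|Z|^2\preceq(-c|Z|^2+C\Upsilon^2|\eta|^2)du$, and
\[
\Gamma_\ell(\theta)\eta:=\E[\nabla_xf(\theta_0,Y_0)\eta_0+\nabla_yf(\theta_0,Y_0)Z_0]
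\]
is well defined and linear in $\eta$.

The first order Taylor remainders of $f,g,h$ between $(\theta,Y)$ and $(\theta',Y')$
are bounded by $\Upsilon(|\eta|+|\Delta|)^\kappa$. So $\varrho=\Delta-Z$ satisfies
\begin{equation}\label{in.rho}
d|\varrho|^2\preceq\{-c|\varrho|^2+C\Upsilon^2(|\eta|+|\Delta|)^{2\kappa}\}du .
\end{equation}
Fix $p_1\in(2,p_*)$. Fix $\lambda>0$ so that $(4\vee p_*)\lambda$ is smaller than the
decay rates $c$ in \eqref{in.contr} and \eqref{in.rho}. Put
\[
\Delta^*=\sup_{-\ell\le u\le0}e^{\lambda u}(|\eta_u|+|\Delta_u|).
\]
Apply \eqref{in.leng} to $V=|\Delta|^{p_*}$, with decay rate $p_*\lambda$ and
$\vartheta=p_1/p_*$. By Jensen's inequality and \eqref{in.pull}, we get
$\|\Delta^*\|_{L^{p_1}}\le CR^C\|\eta\|_\cW$.
Next apply \eqref{in.leng} to \eqref{in.rho} with $\vartheta=1/2$.
Since $\kappa<p_1$, H\"older's inequality gives
\[
\E|\varrho_0|\le C\,\E\Bigl[(\Delta^*)^\kappa
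\Bigl(\int_{-\ell}^0e^{(c-4\lambda)u}\Upsilon_u^2du\Bigr)^{1/2}\Bigr]
\le CR^C\|\eta\|_\cW^\kappa .
\]
The Taylor remainder of $f$ at time $0$ is at most $\Upsilon_0(\Delta^*)^\kappa$, and
$\nabla f$ is bounded. Therefore \eqref{in.taylor} holds for $G_\ell(\cdot,0)$ and
$\Gamma_\ell$, uniformly in $\ell$.

In particular, $\Gamma_\ell(\theta)\eta$ is the limit, uniformly in $\ell$, of the difference
quotients of $G_\ell(\cdot,0)$ in the direction $\eta$.
It therefore converges as $\ell\to\infty$ to some $\Gamma(\theta)\eta$, and
\eqref{in.taylor} follows. The bound on $|\Gamma(\theta)|$ follows from (2).
Finally, let $\|v\|_\cW=\|\theta-\theta'\|_\cW$. Apply \eqref{in.taylor}, with $3R$ in
place of $R$, to the pairs $(\theta,\theta')$, $(\theta,\theta'+v)$ and $(\theta',\theta'+v)$.
This gives $|(\Gamma(\theta)-\Gamma(\theta'))v|\le CR^C\|v\|_\cW^\kappa$, which is \eqref{in.holder}.
\end{proof}

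\begin{lemma}\label{lem.Q}
The matrix $Q(x)$ is well defined, nonnegative and continuous in $x$.
For $|x|\le R$ and $\Lambda\ge1$,
\[
\Bigl|\E\Bigl(\int_\Lambda^{\Lambda^2}\tilde f_x(Y^{x,y}_u)du\Bigr)^{\otimes2}
-\Lambda^2Q(x)\Bigr|\le C_R\,\Lambda(1+|y|^2).
\]
\end{lemma}

\begin{proof}
Proposition \ref{prop.G}(1) gives $|P^x_u\tilde f_x(y)|\le C_Re^{-cu}(1+|y|)$, and so
$|\mathcal R(x,u)|\le C_Re^{-cu}$.
Let $Y^x$ be the stationary solution of the frozen SDE, driven by the same BM as $Y^{x,y}$. Then
\[
\E\Bigl(\int_\Lambda^{\Lambda^2}\tilde f_x(Y^x_u)du\Bigr)^{\otimes2}
=(\Lambda^2-\Lambda)Q(x)+O(1)
\]
uniformly for $|x|\le R$. This also shows that $Q(x)\ge0$.
By \eqref{in.contr}, $\|Y^{x,y}_u-Y^x_u\|_{L^2}\le C_Re^{-cu}(1+|y|)$.
So the two time integrals differ by at most $C_R(1+|y|)$ in $L^2$, and the estimate follows.

The same coupling shows that $\mathcal R(x,u)$ is the limit, as $\ell\to\infty$ and locally
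uniformly in $x$, of $\E[\tilde f_x(Y^{x,0}_\ell)\otimes\tilde f_x(Y^{x,0}_{\ell+u})]$.
This expectation is continuous in $x$ by \eqref{in.contr}.
Hence $Q$ is continuous by dominated convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{cll}
T. Cass, C. Litterer and T. Lyons,
Integrability and tail estimates for Gaussian rough differential equations,
Ann. Probab. 41 (2013), no. 4, 3026--3050.

\bibitem{ckm}
P. Cheridito, H. Kawaguchi and M. Maejima,
Fractional Ornstein--Uhlenbeck processes,
Electron. J. Probab. 8 (2003), Paper No. 3.

\bibitem{davie}
A. M. Davie,
Differential equations driven by rough paths: an approach via discrete approximation,
Appl. Math. Res. Express (2008), Art. ID abm009.

\bibitem{fv}
P. Friz and N. Victoir,
Multidimensional stochastic processes as rough paths,
Cambridge University Press, Cambridge, 2010.

\bibitem{ger}
M. Gerencs\'er,
Regularisation by regular noise,
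Stoch. Partial Differ. Equ. Anal. Comput. 11 (2023), 714--729.

\bibitem{gor}
M. I. Gordin,
The central limit theorem for stationary processes,
Dokl. Akad. Nauk SSSR 188 (1969), 739--741.

\bibitem{hl}
M. Hairer and X.-M. Li,
Averaging dynamics driven by fractional Brownian motion,
Ann. Probab. 48 (2020), no. 4, 1826--1860.

\bibitem{hl2}
M. Hairer and X.-M. Li,
Generating diffusions with fractional Brownian motion,
Comm. Math. Phys. 396 (2022), 91--141.

\bibitem{hmsx}
J. He, W. Mao, X. Sun and Y. Xie,
Numerical approximation of slow-fast SDEs driven by fractional Brownian motion
and standard Brownian motion,
Preprint (2026). arXiv:2612.16074.

\bibitem{ina}
Y. Inahama,
Averaging principle for slow-fast systems of rough differential equations via controlled paths,
Tohoku Math. J. 77 (2025), no. 2, 189--227.
(Numbers refer to the arXiv version, which includes an erratum.)

\bibitem{ina3}
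Y. Inahama,
Averaging principle for rough slow-fast systems of level 3,
Preprint (2025). arXiv:2504.03110.

\bibitem{js}
J. Jacod and A. N. Shiryaev,
Limit theorems for stochastic processes, Second edition, Springer, Berlin, 2003.

\bibitem{khas}
R. Z. Khas'minski\u{\i},
On the principle of averaging the It\^o's stochastic differential equations,
Kybernetika 4 (1968), 260--279.

\bibitem{le}
K. L\^e,
A stochastic sewing lemma and applications,
Electron. J. Probab. 25 (2020), Paper No. 38.

\bibitem{llpx}
M. Li, Y. Li, B. Pei and Y. Xu,
Averaging principle for slow-fast systems of rough stochastic differential equations,
Preprint (2026). arXiv:2612.11088.

\bibitem{lrsx}
W. Liu, M. R\"ockner, X. Sun and Y. Xie,
Averaging principle for slow-fast stochastic differential equations with time
dependent locally Lipschitz coefficients,
J. Differential Equations 268 (2020), no. 6, 2910--2948.

\bibitem{pix}
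B. Pei, Y. Inahama and Y. Xu,
Averaging principle for fast-slow system driven by mixed fractional Brownian rough path,
J. Differential Equations 301 (2021), 202--235.

\bibitem{ry}
D. Revuz and M. Yor,
Continuous martingales and Brownian motion, Third edition, Springer, Berlin, 1999.

\bibitem{rsx}
M. R\"ockner, X. Sun and L. Xie,
Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients,
Preprint (2019). arXiv:1907.09256.

\bibitem{rx}
M. R\"ockner and L. Xie,
Averaging principle and normal deviations for multiscale stochastic systems,
Comm. Math. Phys. 383 (2021), 1889--1937.

\bibitem{swx}
X. Sun, J. Wang and Y. Xie,
Averaging principles for time-inhomogeneous multi-scale SDEs via nonautonomous
Poisson equations,
Preprint (2024). arXiv:2412.09850.

\bibitem{yx}
X. Yang and Y. Xu,
Central limit theorem for slow-fast system under mixed fractional Brownian motion,
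Preprint (2026). arXiv:2604.25336.

\end{thebibliography}
\end{document}
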